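\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{hormander}{H\"ormander's estimate}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}

\title{From monotonicity to extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the Ohsawa--Takegoshi--Manivel extension theorem, in the form stated by Albesiano and with a smaller constant, from one application of H\"ormander's estimate for line bundles. The estimate is applied to a multiple of the minimal extension. It then says that the minimal norm increases as the weight concentrates on the subvariety.
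\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Alb}, R.~Albesiano obtains an $L^2$ extension theorem of Ohsawa--Takegoshi--Manivel type \cite{OT,Man} from a division theorem. The division theorem rests in turn on the positivity of direct image bundles, applied over a projective bundle. The purpose of this note is to prove the same extension theorem directly from H\"ormander's estimate.

\begin{definition*}
Let $h$ be a smooth Hermitian metric on a holomorphic vector bundle over $X$. For $\zeta\in T_X^{1,0}$, let $\Lambda_h(\zeta)$ be the largest eigenvalue of the curvature endomorphism $(\Theta_h)_{\zeta\bar\zeta}$, and put $\Lambda_h^+:=\max(\Lambda_h,0)$.
\end{definition*}

Curvature inequalities for singular metrics are meant in the sense of distributions, with $\zeta$ constant in local coordinates. For forms of top degree, $|dz_1\wedge\dots\wedge dz_n|^2$ is Lebesgue measure. A manifold $X$ with a subvariety $Z$ is \emph{essentially Stein} if it becomes Stein after removing a hypersurface that contains no component of $Z$ (see Remark~\ref{rmk:stein}). Forms and integrals on $Z$ refer to its regular part.

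\begin{maintheorem}\label{thm:ext}
Let $X$ be essentially Stein, and let $Z$ be the zero set of a holomorphic section $T$, generically transverse to the zero section, of a Hermitian holomorphic vector bundle $(E_Z,h_Z)$ of rank $k$. Suppose that $|T|^2:=h_Z(T,\bar T)\le1$, and write $e^{-\eta}:=\det h_Z$. Let $L\to X$ be a holomorphic line bundle with a possibly singular metric $e^{-\varphi}$ such that, for some $\alpha>1$,
\[
\begin{cases}
\ddbar\varphi\ge(k+2+\alpha k)\Lambda_{h_Z}+2\ddbar\log\det h_Z,\\
\ddbar\varphi\ge2\ddbar\log\det h_Z.
\end{cases}
\]
Then every $f\in H^0(Z,L|_Z\otimes K_Z)$ with $\|f\|_Z^2:=\int_Z|f|^2e^{-\varphi}<+\infty$ has an extension $F\in H^0(X,L\otimes\det E_Z\otimes K_X)$, meaning that $F|_Z=f\wedge\det(dT)$, with
\[
\int_X|F|^2e^{-\varphi-\eta}
\le\sigma_k\,\frac{\alpha k+2}{(\alpha-1)k+2}\,\|f\|_Z^2
\le(k+1)\,\sigma_k\,\frac{\alpha}{\alpha-1}\,\|f\|_Z^2,
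\]
where $\sigma_k:=\pi^k/k!$.
\end{maintheorem}

The last bound is the one in \cite[Theorem~A]{Alb}. For $k=1$ and $\alpha=1+\delta$, the constant $2\pi(1+\delta^{-1})$ found there is replaced by $\pi(3+\delta)/(2+\delta)$.

We need only part of the curvature hypotheses. Together they say that $\ddbar(\varphi+2\eta)\ge(k+2+\alpha k)\Lambda^+_{h_Z}$. Since $\ddbar\eta=\Tr\Theta_{h_Z}\le k\Lambda^+_{h_Z}$, they imply
\begin{equation}\label{eq:curv}
\ddbar(\varphi+\eta)\ge p\,\Lambda^+_{h_Z}
\end{equation}
with $p=\alpha k+2$. We shall prove that \eqref{eq:curv}, for any $p>k$, gives extension with constant $\sigma_k\,p/(p-k)$. When $\Lambda_{h_Z}\le0$ one can let $p\to+\infty$ and reach the optimal constant $\sigma_k$. Estimates of this strength are due to B\l ocki \cite{Blo} and Guan--Zhou \cite{GZ}. Our contribution is the proof.

The proof uses a family of weights that starts at $1$ and concentrates on $Z$. Fix $C>p/(p-k)$. The function $-\log(C-e^{kx})$ is convex and increasing, and its slope at $0$ is $k/(C-1)<p-k$. By cutting off its second derivative just to the right of $0$, we get a smooth convex function $\chi:\R\to\R$ with
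\[
\chi(x)=-\log(C-e^{kx})\quad\text{for }x\le0,
\qquad 0<\chi'\le p-k\quad\text{on }\R.
\]
Set
\[
\psi:=\log|T|^2\le0,\qquad
\rho:=\chi'e^{-\chi},\qquad
w_t:=\frac{\rho(\psi+t)}{k\,e^{k\psi}}.
\]
For $x\le0$ we have $\rho(x)=ke^{kx}$, so $w_t=e^{kt}$ wherever $\psi\le-t$. In particular $w_t$ is a smooth positive function on $\R\times X$, and $w_0=1$.

\begin{maintheorem}\label{thm:mono}
With this notation, assume that $X$ is Stein and that $T$ is everywhere transverse to the zero section. Let $\Omega\Subset X$ be a Stein open set near whose closure $\varphi$ is smooth and \eqref{eq:curv} is strict on nonzero vectors. Then for every $g\in H^0(X,L\otimes\det E_Z\otimes K_X)$ the function
\[
m(t):=\min\Big\{\int_\Omega|F|^2w_t\,e^{-\varphi-\eta}\ :\ F\text{ holomorphic on }\Omega,\ F=g\text{ on }Z\cap\Omega\Big\}
\]
is nondecreasing on $[0,+\infty)$.
\end{maintheorem}

Apart from basic facts about Stein manifolds, the only input is the following classical result \cite{Hor}, \cite[Th\'eor\`eme~4.1]{Dem}. We state it for the minimal solution of the $\dbar$-equation.

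\begin{hormander}
Let $Y$ be a Stein manifold, and let $M\to Y$ be a holomorphic line bundle with a smooth metric $e^{-\Phi}$ such that $\ddbar\Phi>0$. If a smooth section $u$ of $M\otimes K_Y$ lies in $L^2(e^{-\Phi})$ and is orthogonal to all the holomorphic sections in that space, then
\[
\int_Y|u|^2e^{-\Phi}\le\int_Y|\dbar u|^2_{\ddbar\Phi}\,e^{-\Phi}.
\]
\end{hormander}

The plan of proving extension by monotonicity along a degenerating weight is due to Berndtsson and Lempert \cite{BL}. Hosono \cite{Hos} simplified their passage to the limit, and Nguyen and Wang \cite{NW} used translates of a convex function as weights. In these works monotonicity is reached in three steps. One passes to dual norms, proves that they are log-convex by Berndtsson's theorem \cite{Ber}, and bounds them at infinity. Guan's related concavity theorem for minimal integrals \cite{Gua} relies on twisted estimates. None of these steps is needed here.

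We borrow two further ideas. In \cite{Ber}, H\"ormander's estimate is applied to the part of $(\partial_t\Phi)F$ that is orthogonal to the holomorphic sections. Our observation is that if $F$ is minimal for the weight $-\partial_te^{-\Phi}$, rather than for $e^{-\Phi}$, then $(\partial_t\Phi)F$ is already orthogonal to them, and the estimate becomes exactly $m'\ge0$. Moving orthogonality from one weight to another by a multiplication is the device of Berndtsson and Charpentier \cite{BC}, with which Chen \cite{Che} and B\l ocki \cite{Blo} derived extension from H\"ormander's estimate. They multiply the solution of a $\dbar$-equation with cut-off data. This produces cross terms that must be absorbed, and the optimal constant then requires solving a system of differential equations. We multiply a holomorphic section, so there are no cross terms.

Optimal extension theorems have also been obtained through division, by Takakura \cite{Tak} from a sharp twisted division theorem and by Li, Meng, Ning and Zhou \cite{LMNZ} from Skoda's original estimate. We use no division theorem.

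Theorem~\ref{thm:ext} is deduced from Theorem~\ref{thm:mono} in Section~\ref{sec:ext}, and Theorem~\ref{thm:mono} is proved in Section~\ref{sec:mono}.

\section{From monotonicity to extension}\label{sec:ext}

The mechanism is easiest to see with a Gaussian weight, so we begin with that case, although it is not used later. Let $\Omega\subset\{|z_1|<1\}\subset\C^n$ be a bounded pseudoconvex domain and let $Z=(z_1=0)$. Near $\bar\Omega$, let $\varphi$ be smooth and strictly plurisubharmonic and let $g$ be holomorphic. Among the holomorphic functions on $\Omega$ equal to $g$ on $Z$, let $F_t$ minimize
\[
\int_\Omega|F|^2\,t\,e^{-\Phi},\qquad\Phi:=\varphi+t|z_1|^2,
\]
and call the minimum $m(t)$.

In $L^2(e^{-\Phi})$, the minimizer is orthogonal to $z_1G$ for every holomorphic $G$ in that space. In other words, $u:=\bar z_1F_t$ is orthogonal to every such $G$. Since $\dbar u=F_t\,d\bar z_1$, H\"ormander's estimate gives
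\[
\int_\Omega|z_1|^2|F_t|^2e^{-\Phi}\le\frac1t\int_\Omega|F_t|^2e^{-\Phi}.
\]
This says that $m'(t)=\int_\Omega|F_t|^2(1-t|z_1|^2)e^{-\Phi}\ge0$ (the differentiation is justified as in \S\ref{sec:norms}). Hence
\[
\frac1e\int_\Omega|F_1|^2e^{-\varphi}\le m(1)
\le\limsup_{t\to+\infty}\int_\Omega|g|^2\,te^{-t|z_1|^2}e^{-\varphi}
\le\pi\int_{Z\cap\bar\Omega}|g|^2e^{-\varphi},
\]
which is the Ohsawa--Takegoshi estimate with constant $e\pi$. The weights $w_t$ remove the factor $e$ and allow $E_Z$ to be curved.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
We assume only \eqref{eq:curv}. We may take $X$ connected and $Z$ nonempty.

\emph{Reductions.} These are the usual ones. The weight $\varphi+\eta$ is plurisubharmonic, hence locally bounded above, so holomorphic sections of finite norm extend across hypersurfaces. We may therefore remove any hypersurface containing no component of $Z$, since the identity $F|_Z=f\wedge\det(dT)$ is recovered by continuity. In particular we may assume that $X$ is Stein.

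On each component of $Z$ choose a point where $T$ is transverse. Cartan's Theorem~B provides a holomorphic function vanishing on the non-transverse locus of $Z$, a section of $L\otimes\det E_Z$, and a holomorphic map $\xi:X\to\C^n$, $n=\dim X$, such that the function, the section and the Jacobian of $\xi$ are nonzero at the chosen points. Removing their zeros leaves a Stein manifold on which $T$ is everywhere transverse, $L\otimes\det E_Z$ is trivial, and $\xi$ gives local coordinates. By Cartan's theorem again, $f\wedge\det(dT)$ has a holomorphic extension $g$ to $X$.

Let $\Omega\Subset X$ be a Stein open set. Near $\bar\Omega$, mollify $\varphi+\eta$ in the coordinates $\xi$. Since $\Lambda^+_{h_Z}$ is continuous, \eqref{eq:curv} is preserved up to an error that tends uniformly to $0$, and adding a small multiple of $|\xi|^2$ makes it strict. This gives smooth weights $\varphi_j\ge\varphi$, uniformly bounded above and converging pointwise to $\varphi$, to which Theorem~\ref{thm:mono} applies. Replacing $\varphi$ by $\varphi_j$ does not increase the norm of $f$.

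It is now enough to prove, in the setting of Theorem~\ref{thm:mono}, that
\begin{equation}\label{eq:goal}
m(0)\le C\sigma_k\|f\|_Z^2.
\end{equation}
Indeed, $w_0=1$, so \eqref{eq:goal} is an extension estimate on $\Omega$. Montel's theorem and Fatou's lemma then allow us to let $j\to\infty$, to exhaust $X$ by the sets $\Omega$, and to let $C$ decrease to $p/(p-k)$.

\emph{The limit $t\to+\infty$.} Let $0\le a\le1$ be a continuous function, equal to $1$ on $\Omega$, with compact support in the region where $\varphi$ is smooth. By Theorem~\ref{thm:mono},
\begin{equation}\label{eq:compare}
m(0)\le m(t)\le\int a\,|g|^2w_t\,e^{-\varphi-\eta}\qquad(t\ge0).
\end{equation}
Write $w_t=e^{kt}\kappa(e^t|T|^2)$, where $\kappa(s):=\rho(\log s)/(ks^k)$. With $c:=\chi'(0)>0$, convexity of $\chi$ gives $\kappa(s)=O((1+s)^{-k-c})$. Moreover $\rho=-(e^{-\chi})'$, so
\[
\int_{\C^k}\kappa(|v|^2)\,dV(v)=\sigma_k\int_0^\infty\kappa(s)\,ks^{k-1}\,ds=\sigma_k\int_\R\rho(x)\,dx=C\sigma_k.
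\]
On compact sets disjoint from $Z$ we have $w_t=O(e^{-ct})$. Near a point of $Z$, choose a frame of $E_Z$ and coordinates $(z',z'')$ in which $T=z''$. Then $g=g_0\,dz'\wedge dz''$ and $f=g_0(z',0)\,dz'$. Substitute $z''=e^{-t/2}v$ and apply dominated convergence. Since
\[
\int_{\C^k}\kappa\big(h_Z(v,\bar v)\big)\det h_Z\,dV(v)=C\sigma_k
\]
at each point of $Z$, a partition of unity shows that the right-hand side of \eqref{eq:compare} tends to $C\sigma_k\int_Za\,|f|^2e^{-\varphi}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{remark}\label{rmk:stein}
The requirement that the removed hypersurface contain no component of $Z$ is implicit in the reduction to the Stein case in \cite{Alb}, and it cannot be dropped. Take $X=\mathbb D^2\setminus\{z_1=0,\ |z_2|\le\frac12\}$ and $T=z_1$, with trivial metrics. Then $X\setminus Z$ is Stein. But square-integrable holomorphic forms on $X$ extend to $\mathbb D^2$, so none of them is an extension of $f=dz_2/z_2$.
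\end{remark}

\section{Monotonicity of the minimal norm (proof of Theorem~\ref{thm:mono})}\label{sec:mono}

\subsection{The derivative of the minimum}\label{sec:norms}
Put $\|F\|_t^2:=\int_\Omega|F|^2w_te^{-\varphi-\eta}$. For $t$ in a compact interval, $|\partial_t\log w_t|$ is bounded on $\bar\Omega$ by some constant $A$. Hence the norms are equivalent, and $m(s)\le e^{A|s-t|}m(t)$ for $s,t$ in that interval. Thus $m$ is locally Lipschitz, and it suffices to show that $m'(t)\ge0$ at every $t>0$ where the derivative exists.

Fix such a $t$. Let $F$ be the minimizer for $\|\cdot\|_t$, which exists because the competitors form a nonempty closed affine subspace of a Hilbert space. The function $s\mapsto\|F\|_s^2-m(s)$ is nonnegative and vanishes at $s=t$, so
\[
m'(t)=\int_\Omega|F|^2\,(\partial_tw_t)\,e^{-\varphi-\eta}.
\]

Let $Y$ be the Stein manifold obtained by removing from $\Omega$ the zeros of a holomorphic function that vanishes on $Z$ but not on any open set. On $Y$ consider the smooth weight
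\[
\Phi:=\varphi+\eta+k\psi+\chi(\psi+t).
\]
From now on $\chi'$ and $\chi''$ are evaluated at $\psi+t$. By the definition of $w_t$,
\begin{equation}\label{eq:weights}
k\,w_t\,e^{-\varphi-\eta}=\chi'e^{-\Phi},\qquad
k\,(\partial_tw_t)\,e^{-\varphi-\eta}=(\chi''-\chi'^2)\,e^{-\Phi}.
\end{equation}
Since $\chi'$, $w_t$ and $\partial_tw_t$ are bounded on $\Omega$, both integrals in the resulting formula
\begin{equation}\label{eq:deriv}
k\,m'(t)=\int_Y\chi''|F|^2e^{-\Phi}-\int_Y|\chi'F|^2e^{-\Phi}
\end{equation}
are finite. We shall see that \eqref{eq:deriv} is nonnegative by applying H\"ormander's estimate to $u:=\chi'F$.

\subsection{Orthogonality}
Let $G\in L^2(e^{-\Phi})$ be holomorphic on $Y$. Since $\chi(\psi+t)\le\chi(t)$, we have $\int_Y|G|^2|T|^{-2k}e^{-\varphi-\eta}<+\infty$. As $|T|\le1$, the section $G$ has finite norm and extends holomorphically to $\Omega$. It vanishes on $Z$, because $|T|^{-2k}$ is not integrable near any point of $Z$. Hence $F+\lambda G$ is a competitor for every $\lambda\in\C$. By \eqref{eq:weights} and the minimality of $F$,
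\[
\langle u,G\rangle_{L^2(e^{-\Phi})}=k\,\langle F,G\rangle_t=0.
\]

\subsection{Curvature}
Off $Z$ one has the standard inequality
\[
\ddbar\psi\ge-\frac{h_Z(\Theta_{h_Z}T,\bar T)}{|T|^2}\ge-\Lambda^+_{h_Z}.
\]
Since $0<k+\chi'\le p$ and \eqref{eq:curv} is strict,
\[
\ddbar\Phi=\ddbar(\varphi+\eta)+(k+\chi')\,\ddbar\psi+\chi''\,i\partial\psi\wedge\dbar\psi
>\chi''\,i\partial\psi\wedge\dbar\psi\ge0.
\]
Therefore $\ddbar\Phi>0$ and $\chi''|\dbar\psi|^2_{\ddbar\Phi}\le1$. Because $F$ is holomorphic, $\dbar u=\chi''\,\dbar\psi\wedge F$, and H\"ormander's estimate gives
\[
\int_Y|\chi'F|^2e^{-\Phi}
\le\int_Y\chi''^2\,|\dbar\psi|^2_{\ddbar\Phi}\,|F|^2e^{-\Phi}
\le\int_Y\chi''|F|^2e^{-\Phi}.
\]
By \eqref{eq:deriv}, $m'(t)\ge0$. This proves Theorem~\ref{thm:mono}. \qed

\end{document}
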